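\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Question}{Question}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ad}{\prec_{\mathrm{ad}}}

\begin{document}
\pagestyle{plain}
\title{Gr\"obner degenerations of $GL_p\times GL_q$ orbit closures and of quiver loci}
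\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Wyser and A.~Yong conjectured that the determinantal equations of each $GL_p\times GL_q$ orbit closure in the flag variety are a Gr\"obner basis for a suitable term order. We show that for all large $p$ and $q$, some orbit closure has no squarefree initial ideal, whatever the equations and whatever the term order. The same obstruction shows that all orbit closures of a bipartite Dynkin quiver have squarefree initial ideals if and only if the quiver has type $A$. On the other hand, after an explicit change of row coordinates, one lexicographic order degenerates every $GL_p\times GL_q$ orbit closure to a vertex decomposable complex of pipe dreams. These results rest on a formula that computes Gr\"obner limits from Schubert classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Squarefree degenerations of orbit closures}
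We work over $\C$. Let $n=p+q$ and $K=GL_p\times GL_q$. Write $B_m\subset GL_m$ for the upper triangular group, and put $B=B_n$. The $K$-orbits on $GL_n/B$ are indexed by {\bf $(p,q)$-clans}. Such a clan $\gamma$ joins some of the vertices $1,\ldots,n$ in pairs by arcs and marks the others with signs, so that $\#\{+\}-\#\{-\}=p-q$.

Index a basis $\{e_x\}$ of $\C^p$ by the arcs and plus signs of $\gamma$, and a basis $\{f_x\}$ of $\C^q$ by the arcs and minus signs. Let $g_\gamma\in GL_n$ have the column $e_x$ at a plus sign $x$, the column $f_x$ at a minus sign $x$, and the columns $e_x+f_x$ and $f_x$ at the left and right ends of an arc $x$. The orbit closure and its matrix version are
\[Y_\gamma=\overline{Kg_\gamma B/B}\subset GL_n/B,\qquad M_\gamma=\overline{Kg_\gamma B}\subset \Mat_{n\times n}.\]
Split the generic matrix $Z=(z_{ij})$ into its top $p$ rows $\ba$ and its bottom $q$ rows $\bb$. A subscript $[i]$ selects the first $i$ columns. The {\bf $K$-orbit determinantal ideal} $I_\gamma$ of \cite{WY} is generated by the minors saying that none of
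\begin{equation}\label{eqn:ranks}
\ba_{[i]},\qquad \bb_{[i]},\qquad P_{ij}=\begin{pmatrix}\ba_{[i]}&\ba_{[j]}\\ 0&\bb_{[j]}\end{pmatrix}\quad (i<j)
\end{equation}
has larger rank than it has at $g_\gamma$. Its zero set is $M_\gamma$ (Lemma~\ref{lemma:zeroset}).

A.~Knutson and E.~Miller \cite{KM} explained the positivity of Schubert polynomials by degenerating matrix Schubert varieties to reduced unions of coordinate subspaces. B.~Wyser and A.~Yong sought the same explanation for their polynomial representatives $\Upsilon_\gamma$ of the classes $[Y_\gamma]$. They found it for clans without crossing arcs \cite[Theorem~3.2]{WY}, and conjectured the following \cite[Conjecture~3.8]{WY}:
\begin{quote}
For each clan $\gamma$ there is a lexicographic order, depending on $\gamma$, under which these minors are a Gr\"obner basis of $I_\gamma$.
\end{quote}
They verified this for $n\leq 6$. Every term of these minors is squarefree, so the conjecture would give $M_\gamma$ a squarefree initial ideal. Our first result says that no choice of equations or term order achieves this in general.

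\begin{Theorem}\label{thm:no}
For all sufficiently large $p$ and $q$ there is a $(p,q)$-clan $\gamma$ such that no ideal with zero set $M_\gamma$ has a squarefree initial ideal, for any term order. In particular, the Wyser--Yong conjecture is false.
\end{Theorem}

The clan is explicit. Theorem~\ref{thm:strong} shows more: arbitrarily large multiplicities are forced in the degenerations of coordinate projections of $M_\gamma$.

Up to scaling, the $z_{ij}$ are the only coordinates in which both the row torus and the column torus act diagonally. If we keep only the column torus, then the theory of Knutson and Miller extends to all clans.

Let $X_w=\overline{B_-wB/B}$, where $B_-$ is the lower triangular group. By M.~Brion \cite{Brion1}, we have $[Y_\gamma]=\sum_{w\in\cA(\gamma)}[X_w]$ for a set $\cA(\gamma)\subset S_n$; this set is described in \cite{CJW}. List the variables $z_{ij}$ with $i+j\leq n$ by columns from left to right, going up each column, and attach the simple reflection $s_{i+j-1}$ to $z_{ij}$. Call the resulting word $Q_n$. A {\bf pipe dream} for $w$ is a set of these variables that spells a reduced word for $w$. Let $\ad$ be the lexicographic order with
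\[z_{1n}\succ z_{1,n-1}\succ\cdots\succ z_{11}\succ z_{2n}\succ\cdots\succ z_{n1}.\]

\begin{Theorem}\label{thm:yes}
Let $\gamma$ be any $(p,q)$-clan. In the prime ideal of $M_\gamma$, substitute
\[z_{n+1-i,\,j}\ \longmapsto\ z_{n+1-i,\,j}+z_{ij}\qquad (1\leq i\leq\min(p,q),\ 1\leq j\leq n).\]
The initial ideal of the result under $\ad$ is
\[\bigcap_{w\in\cA(\gamma)}\ \ \bigcap_{\text{$D$ a pipe dream for $w$}}\langle z: z\in D\rangle .\]
It is the Stanley--Reisner ideal of a vertex decomposable, hence shellable, complex.
\end{Theorem}

By \cite[Proposition~2.9]{WY}, $\Upsilon_\gamma(X)=\sum_{w\in\cA(\gamma)}\mathfrak S_w(X)$. Thus, for every clan, the monomials of $\Upsilon_\gamma(X)$ count the components of a reduced Gr\"obner limit.

\subsection{Further results and related work}
The method behind Theorem~\ref{thm:no} also applies to quivers. A {\bf quiver locus} is the closure of an orbit in a space of quiver representations, with the matrix entries as coordinates. A quiver is {\bf bipartite} if each vertex is a source or a sink. Quiver loci of type $A$ have a well developed Gr\"obner geometry \cite{KMS,KR-A,KKR}. Those of type $D$ are normal and Cohen--Macaulay \cite{BZ}, and R.~Kinser and J.~Rajchgot \cite{KR-D} related them to the varieties $Y_\gamma$.

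\begin{Theorem}\label{thm:quiver}
Let $Q$ be a connected bipartite Dynkin quiver. Every quiver locus of $Q$ has a squarefree initial ideal if and only if $Q$ has type $A$. More generally, if $Q$ has type $D$ or $E$ and its branch vertex is a source or a sink, then some quiver locus of $Q$ has no squarefree initial ideal.
\end{Theorem}

Our main tool is Theorem~\ref{thm:formula}. It expresses the Gr\"obner limit of a \emph{general translate} of a variety through Schubert classes, so that a large Schubert coefficient gives a multiple component. For a class of term orders that we call \emph{separating}, a Borel-stable variety has the same initial ideal as a general translate. Finally, Ramsey-type arguments show that every term order on a large matrix is separating on a suitable submatrix.

The same formula shows that a general translate of the matrix version of a subvariety $Y\subset GL_n/B$ has a squarefree initial ideal under $\ad$ exactly when $[Y]$ is multiplicity-free (Theorem~\ref{thm:multfree}). Theorem~\ref{thm:yes} follows from this.

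P.~Klein and A.~Weigandt \cite{KW} computed the multiplicities in certain diagonal degenerations of matrix Schubert varieties. In that setting the multiplicities disappear when one changes the term order. Computing initial cycles by intersection theory is familiar in tropical geometry \cite{DFS,Fink}. Degenerating by a group that acts on only one of two adjacent matrices is an idea of \cite{KMS}.

Theorem~\ref{thm:multfree} relies on Brion's theorem on multiplicity-free subvarieties \cite{Brion2} and on \cite{KM,KM-subword}. Its counterpart for products of projective spaces belongs to the theory of Cartwright--Sturmfels ideals \cite{CDG,CCC}. For the symmetric pair $(GL_{2n},Sp_{2n})$, E.~Marberg and B.~Pawlowski \cite{MP} obtained vertex decomposable degenerations inside the space of skew-symmetric matrices.

\subsection{Organization}
Section~2 proves the formula for Gr\"obner limits and introduces separating orders. Theorems~\ref{thm:no} and~\ref{thm:quiver} are proved in Sections~3 and~4. Section~5 proves Theorem~\ref{thm:yes} and ends with some questions.

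\section{Gr\"obner limits and Schubert classes}

\subsection{The limit cycle}
Varieties are irreducible, and subvarieties are closed. Let $X$ be a subvariety of an affine space, with prime ideal $I(X)$. We write $\init_\prec[X]$ for the cycle of the scheme defined by $\init_\prec I(X)$. It is a positive integer combination of coordinate subspaces of dimension $\dim X$. If $\init_\prec I(X)$ is squarefree, then all its coefficients equal $1$. We extend $\init_\prec$ linearly to cycles. It commutes with products of cycles in disjoint sets of variables.

\begin{Lemma}\label{lemma:easy}
\begin{itemize}
\item[(I)] A linear substitution that sends each variable to a nonzero multiple of itself plus a combination of smaller variables preserves initial ideals.
\item[(II)] Let $X$ be a variety of matrices that is stable under scaling of rows and columns. Let $R'$ be the polynomial ring of a submatrix, and let $X'$ be the projection of $X$ to that submatrix. Then $\init_\prec I(X')=R'\cap\init_\prec I(X)$.
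\end{itemize}
\end{Lemma}
\begin{proof}
The substitution in (I) preserves the leading monomial of each polynomial. In (II), $X'$ is closed, because it is also the intersection of $X$ with a coordinate subspace. We have $I(X')=R'\cap I(X)$. The ideal $I(X)$ is homogeneous for the grading by rows and columns, and $R'$ is a sum of graded pieces. The claim follows.
\end{proof}

In particular, if $X$ has a squarefree initial ideal then so does $X'$.

\subsection{General translates}\label{sec:general}
Let $G=GL_m$. We consider two equivariant fiber bundles $\phi:V^\circ\to\cF$, where $V^\circ$ is the set of matrices of full rank in a matrix space $V$:
\begin{itemize}
\item $V=\Mat_{q\times m}$, $\cF=\Gr(m-q,m)$, $\phi(\bb)=\ker\bb$ and $g\cdot\bb=\bb g^{-1}$;
\item $V=\Mat_{m\times m}$, $\cF=GL_m/B_m$, $\phi(Z)=ZB_m$ and $g\cdot Z=gZ$.
\end{itemize}
Let $W$ be another affine space with coordinates, possibly a point, on which $G$ acts trivially. For a subvariety $Y\subset W\times\cF$, let $\widehat Y\subset W\times V$ be the closure of its preimage. We use the same notation for subvarieties of $\cF$.

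Let $\Omega_u$ range over the Schubert varieties of $\cF$ for the lower triangular group. Let $\Omega^u$ be the dual Schubert varieties, for $B_m$. The diagonal of $\cF\times\cF$ has class
\begin{equation}\label{eqn:diagonal}
[\Delta]=\sum_u[\Omega_u\times\Omega^u].
\end{equation}
For general $h\in G$, define an effective cycle on $W$ by
\[\Gamma_u(h)=(\mathrm{pr}_W)_*\,[\,Y\cap(W\times h\Omega^u)\,].\]

\begin{Theorem}\label{thm:formula}
Fix any term order $\prec$ on the coordinates of $W\times V$. For general $g,h\in G$,
\begin{equation}\label{eqn:formula}
\init_\prec[\widehat{gY}]=\sum_u\ \init_\prec\Gamma_u(h)\times\init_\prec[\widehat{g\Omega_u}].
\end{equation}
\end{Theorem}
\begin{proof}
As $g$ and $h$ vary, the cycles being degenerated have bounded degree. Hence so do the reduced Gr\"obner bases of their components. Choose positive integer weights on the variables that order the monomials up to this degree as $\prec$ does. These weights define an action of $t\in\C^*$ on $W\times V$, and $\init_\prec C=\lim_{t\to0}t\cdot C$ for each of these cycles $C$.

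Put $d=\dim\widehat Y$ and $f=\dim\cF$. The set
\[\cZ^\circ=\{(t,\ t\cdot(x,v),\ \phi(v),\ y):\ t\in\C^*,\ v\in V^\circ,\ (x,y)\in Y\}\]
is irreducible of dimension $1+d+f$. Let $\cZ$ be its closure in $\C\times(W\times V)\times\cF^2$. Let $\pi$ and $\psi$ be the projections of $\cZ$ to $\C\times(W\times V)$ and to $\cF^2$. Note that $\pi$ is proper. Write the divisor of $t$ on $\cZ$ as $\sum_E m_E[E]$.

Let $\Theta\subset\cF^2$ be a subvariety of dimension $f$, and let $\Theta'$ be its translate by a general $(g_1,g_2)\in G^2$. Let $C(\Theta')$ be the pushforward to $W\times V$ of the closure of
\[\{(x,v,y):\ (x,y)\in Y,\ v\in V^\circ,\ (\phi(v),y)\in\Theta'\}.\]
We apply Kleiman's transversality theorem \cite{Kleiman}. The intersection of $\psi^{-1}\Theta'$ with each of the following finitely many varieties is empty or of codimension $f$: the variety $\cZ$, the components of $\cZ\setminus\cZ^\circ$, the divisors $E$, and the components of $E\cap\pi^{-1}(0\times L)$ for coordinate subspaces $L$. Moreover $\psi^{-1}\Theta'$ is generically reduced. It follows that $\pi_*[\psi^{-1}\Theta']$ is the closure of the family $t\cdot C(\Theta')$.

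Now intersect with the divisor $t=0$. The projection formula and the commutativity of proper intersections \cite[Chapters~2, 6, 7]{Fulton} give an equality of cycles
\begin{equation}\label{eqn:limit}
\lim_{t\to0}t\cdot C(\Theta')=\sum_E m_E\,\pi_*\big([E]\cdot\psi^*\Theta'\big).
\end{equation}

Fix a coordinate subspace $L$ of dimension $d$, and identify it with $0\times L$. If $\pi(E)\not\subset L$, then $E\cap\pi^{-1}L$ has dimension less than $d+f$. It therefore meets $\psi^{-1}\Theta'$ in dimension less than $d$, and $E$ contributes nothing to the coefficient of $L$ in (\ref{eqn:limit}). If $\pi(E)\subset L$, then the contribution of $E$ is
\[m_E\,\pi_*(\psi^*[\Theta]\cap[E])\in A_d(L)=\mathbb Z\cdot[L].\]
Thus the coefficient of $L$ in (\ref{eqn:limit}) is a linear function of the class of $\Theta$.

Finally,
\[C\big((g_1,g_2)\Delta\big)=[\widehat{g_1g_2^{-1}Y}]\quad\text{and}\quad C(g_1\Omega_u\times g_2\Omega^u)=\Gamma_u(g_2)\times[\widehat{g_1\Omega_u}].\]
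The limits of these cycles are combinations of coordinate subspaces, and $\init_\prec[\widehat{gY}]$ is constant for general $g$. So (\ref{eqn:diagonal}) implies (\ref{eqn:formula}).
\end{proof}

\subsection{Separating term orders}
Take $W=\Mat_{p\times m}$ and $V=\Mat_{q\times m}$, with generic matrices $\ba=(a_{rc})$ and $\bb=(b_{sc})$. A term order is {\bf separating} if
\begin{equation}\label{eqn:sep}
b_{sc}\,a_{rd}\succ b_{sd}\,a_{rc}\qquad\text{for all $r,s$ and all $c<d$.}
\end{equation}
The order $\prec_{p,q}$ used in \cite{WY} is an example.

Let $X\subset W\times V$ be a subvariety with the following properties:
\begin{itemize}
\item[$(*)$] $X$ is stable under $(\ba,\bb)\mapsto(\ba\sigma,k\bb\sigma)$ for all $k\in GL_q$ and $\sigma\in B_m$, and $\bb$ has rank $q$ at a general point of $X$.
\end{itemize}
Then $X=\widehat Y$ for a subvariety $Y\subset W\times\Gr(m-q,m)$.

\begin{Proposition}\label{prop:sep}
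Suppose that $X$ satisfies $(*)$ and that $\prec$ is separating. There is a term order $\prec'$ such that:
\begin{itemize}
\item[(I)] $\prec$ and $\prec'$ agree on any two quadratic monomials with equal column degrees;
\item[(II)] $a_{r1}\prec'\cdots\prec'a_{rm}$ and $b_{s1}\succ'\cdots\succ'b_{sm}$ for all $r,s$;
\item[(III)] $\init_\prec I(X)=\init_{\prec'}I(\widehat{gY})$ for general $g\in GL_m$.
\end{itemize}
\end{Proposition}
\begin{proof}
Choose a rational weight $\omega$ that agrees with $\prec$ on the quadratic monomials and on the terms of the reduced Gr\"obner basis of $I(X)$. By (\ref{eqn:sep}), there are rational numbers $\xi_1,\ldots,\xi_m$ with
\[\omega(a_{rc})-\omega(a_{r,c+1})<\xi_c-\xi_{c+1}<\omega(b_{sc})-\omega(b_{s,c+1})\]
for all $r,s,c$. Subtract $\xi_c$ from the weights in column $c$, add a large constant to all weights, and break ties by $\prec$. The resulting order $\prec'$ satisfies (I) and (II). The Gr\"obner basis is homogeneous in each column, so its leading terms are unchanged. Hence $\init_{\prec'}I(X)=\init_\prec I(X)$.

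The ideal of $\widehat{gY}$ consists of the polynomials $F(\ba,\bb g)$ with $F\in I(X)$. A general $g$ factors as $lu$, with $l$ lower and $u$ upper triangular. By (II), Lemma~\ref{lemma:easy}(I) applies to the substitutions $\bb\mapsto\bb l$ and $\ba\mapsto\ba u$. So the three ideals
\[\{F(\ba,\bb lu)\},\qquad\{F(\ba,\bb u)\},\qquad\{F(\ba u,\bb u)\}\]
have the same initial ideal under $\prec'$. The last of them is $I(X)$.
\end{proof}

\begin{Corollary}\label{cor:fiber}
Suppose that $X$ satisfies $(*)$ and that $\prec$ is separating. Let $\sum_uc_u[\Omega_u]$ be the class of a general fiber of $Y\to\mathrm{pr}_W(Y)$. Then $\init_\prec[X]$ has a coefficient that is at least $\max_u c_u$.
\end{Corollary}
\begin{proof}
Suppose $c_u>0$. For general $h$, the intersection $Y\cap(W\times h\Omega^u)$ has pure dimension $\dim\mathrm{pr}_W(Y)$, and it has $c_u$ points over a general point of $\mathrm{pr}_W(Y)$. Thus $\Gamma_u(h)=c_u[\mathrm{pr}_W(Y)]$. Apply Proposition~\ref{prop:sep} and Theorem~\ref{thm:formula}, noting that all terms of (\ref{eqn:formula}) are effective.
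\end{proof}

\section{The obstruction for $K$-orbit closures}

\subsection{The zero set of $I_\gamma$}
The next lemma is known inside $GL_n$ \cite[Lemma~3.5]{WY}. To cover singular matrices we use the connection with type $D$ quivers; compare \cite{KR-D}.

\begin{Lemma}\label{lemma:zeroset}
The zero set of $I_\gamma$ is $M_\gamma$.
\end{Lemma}
\begin{proof}
Regard $Z$ as the representation of a $D_{n+2}$ quiver given by the inclusions $\C^1\to\cdots\to\C^n$ and the maps $\ba,\bb$ out of $\C^n$. This identifies the $K\times B$-orbits of matrices with the orbits of representations whose long arm is injective, and it preserves closure relations. By \cite{Riedtmann,Bongartz}, $Z$ lies in $M_\gamma$ if and only if $\dim\mathrm{Hom}(U,Z)\geq\dim\mathrm{Hom}(U,g_\gamma)$ for all representations $U$.

A map from $U$ to $Z$ or to $g_\gamma$ kills the kernels of the maps $U_i\to U_n$. So it suffices to test indecomposable $U$ with injective long arm. These have $\dim U_n\leq2$. If $U_n=0$, then $\dim\mathrm{Hom}(U,Z)$ is constant. If $\dim U_n=1$, then $\mathrm{Hom}(U,Z)$ is $\C^i$ or the kernel of one of $\ba_{[i]}$, $\bb_{[i]}$, $Z_{[i]}$. If $\dim U_n=2$, then it is
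\[\{(x,y)\in\C^i\times\C^j:\ \ba(x+y)=0,\ \bb y=0\}=\ker P_{ij}\]
for some $i<j$. The condition on $Z_{[i]}$ is vacuous because $g_\gamma$ is invertible. The others are the rank conditions on (\ref{eqn:ranks}).
\end{proof}

\subsection{Matchings and Stanley symmetric functions}
Call an interval of vertices of a clan {\bf decreasing} if all its vertices are matched and their mates decrease from left to right. No simple reflection inside such an interval raises the clan in weak order \cite[Section~2.1]{WY}. Hence $M_\gamma$ is stable under all invertible operations on those columns.

Suppose we prescribe a sequence of intervals, the number of arcs inside each, and the number of arcs between any two. There is a matching with these data in which each interval is decreasing. Indeed, in each interval list first the vertices matched into the last interval, then those matched into the one before it, and so on. Then nest the arcs that join the same two intervals, or that lie inside the same interval. We call this the {\bf decreasing matching} with the given data.

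Let $\epsilon$ be a clan with $r$ arcs and no signs. Number its left ends $1,\ldots,r$ from right to left, and its right ends $1,\ldots,r$ from left to right. Define $w_\epsilon\in S_r$ by letting right end $j$ be joined to left end $w_\epsilon(j)$. Let $M_\epsilon^{(m)}$ be the projection of $M_\epsilon$ to the first $m$ columns.

For a permutation $w$, let $\mu(w)$ be the largest coefficient in the Schur expansion of the Stanley symmetric function $F_w$. The following is an immediate consequence of a theorem of S.~Billey and B.~Pawlowski \cite[Theorem~1.1]{BP}:
\begin{equation}\label{eqn:BP}
\text{if $w$ contains the pattern $v$, then $\mu(w)\geq\mu(v)$.}
\end{equation}

\begin{Proposition}\label{prop:stanley}
Suppose that the vertices of $\epsilon$ after position $m$ are right ends and form a decreasing interval, possibly empty. For every separating order, $\init_\prec[M_\epsilon^{(m)}]$ has a coefficient that is at least $\mu(w_\epsilon)$.
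\end{Proposition}
\begin{proof}
Put $w=w_\epsilon$. Let $(\ba_0,\bb_0)$ be the first $m$ columns of $g_\epsilon$. Both matrices have rank $r$, so $M_\epsilon^{(m)}=\widehat Y$ satisfies $(*)$. Here $Y$ is the closure of the $GL_r\times B_m$-orbit of $(\ba_0,\ker\bb_0)$. Its general fiber is therefore a translate of
\[\Sigma_m=\overline{H\cdot\ker\bb_0}\subset\Gr(m-r,m),\]
where $H$ is the stabilizer of $\ker\ba_0$ in $B_m$. By Corollary~\ref{cor:fiber}, it suffices to show that $\mu(w)$ is a Schubert coefficient of $\Sigma_m$.

Let $\delta_1,\ldots,\delta_m$ be the standard basis of $\C^m$. Then $\ker\ba_0$ is spanned by the $\delta_t$, and $\ker\bb_0$ by the $\delta_t-\delta_s$, where $(s,t)$ runs over the arcs with $s<t\leq m$. A general element of $H$ carries the vectors $\delta_t-\delta_s$ to independently general vectors of the subspaces
\[\mathrm{span}\{\delta_c:\ \text{$c\leq s$ is a left end, or $c\leq t$ is a right end}\}.\]
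Reorder the coordinates, listing first the left ends and then the right ends, each in the numbering above. These subspaces become the coordinate subspaces of the intervals $[w(j),r+j]$ for $1\leq j\leq m-r$.

First let $m=2r$. The Grassmann dual of $\Sigma_{2r}$ is then the interval positroid variety of the bounded affine permutation
\[i\mapsto r+w^{-1}(i),\qquad r+i\mapsto2r+i\qquad(1\leq i\leq r);\]
see \cite[Section~3.3]{Pawlowski}. By \cite[Theorem~7.1]{KLS}, the class of a positroid variety is given by its affine Stanley symmetric function. Our affine permutation is a shift of $w^{-1}$, so this function is $F_w$, up to transposing all partitions. All partitions occurring in $F_w$ fit in an $r\times r$ square. Hence $\mu(w)$ is a Schubert coefficient of $\Sigma_{2r}$.

For arbitrary $m$, consider
\[\{(N',N)\in\Gr(m-r,m)\times\Gr(r,2r):\ N'\subset N\}.\]
This is a Grassmann bundle over the first factor, and $N\cap\C^m=N'$ at a general point of each fiber. So the preimage of any subvariety of $\Gr(m-r,m)$ maps birationally to its image in $\Gr(r,2r)$. This operation takes distinct Schubert varieties to distinct Schubert varieties, and therefore preserves Schubert coefficients.

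It also takes $\Sigma_m$ to $\Sigma_{2r}$. Indeed, in the chart of graphs of linear maps from the right end coordinates to the left end coordinates, $\Sigma_{2r}$ is the matrix Schubert variety of $w$, and $\Sigma_m$ is its projection to the first $m-r$ columns. Since $w$ has no descent after position $m-r$, the other columns are unconstrained.
\end{proof}

\begin{Example}
The $(6,6)$-clan with arcs $(1,11)$, $(2,12)$, $(3,9)$, $(4,10)$, $(5,7)$, $(6,8)$ has $w_\epsilon=214365$ and $F_{w_\epsilon}=s_1^3=s_3+2s_{21}+s_{111}$. Its limit under any separating order, such as $\prec_{6,6}$, has a multiple component.\qed
\end{Example}

\subsection{Construction of the clan}\label{sec:clan}
Fix an integer $\mu\geq2$. Put
\[h=2\mu+2,\qquad k=2h,\qquad N=k^2,\qquad v=2\,1\,4\,3\cdots h\,(h-1)\in S_h.\]
Then $F_v=s_1^{\mu+1}$, which contains $s_{(\mu,1)}$ with coefficient $\mu$.

Take the decreasing matching on intervals $C_0,C_1,\ldots,C_N$ that has
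\begin{itemize}
\item $N^3$ {\bf outer} arcs between $C_0$ and $C_j$, for each $j\geq1$; and
\item one {\bf inner} arc between $C_i$ and $C_j$, for each $1\leq i<j\leq N$.
\end{itemize}
It has $n_0=2N^4+N(N-1)$ vertices. Given $p,q\geq n_0\,2^{\binom{n_0}{2}}$, append signs on the right to obtain a $(p,q)$-clan $\gamma$.

\begin{Theorem}\label{thm:strong}
For every term order $\prec$ there is a submatrix such that the projection $X$ of $M_\gamma$ to that submatrix has a coefficient at least $\mu$ in $\init_\prec[X]$.
\end{Theorem}

We first describe the projections to be used. Choose $0=j_0<j_1<\cdots<j_k\leq N$. Let $D_i$ be the set of ends of inner arcs lying in the intervals $C_j$ with $j_{i-1}<j\leq j_i$. Then $|D_i|\leq N^2$. Put $D=D_1\cup\cdots\cup D_k$ and $m=|C_0|+|D|$.

Let $\epsilon$ be the following decreasing matching on intervals $C_0,D_1,\ldots,D_k,D_\infty$. It has one arc for each arc of $\gamma$ whose left end is in $C_0\cup D$. An end lying in $C_0$ or in some $D_i$ stays in that interval. All remaining ends, which are right ends, go to $D_\infty$. Let $r$ be the number of arcs of $\epsilon$.

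Any two of $D_1,\ldots,D_k$ are joined by an arc. Choosing an arc from $D_{h+1-v(i)}$ to $D_{h+i}$ for each $i\leq h$ shows that $w_\epsilon$ contains $v$. By (\ref{eqn:BP}),
\begin{equation}\label{eqn:large}
\mu(w_\epsilon)\geq\mu.
\end{equation}

\begin{Lemma}\label{lemma:projection}
Choose any $r$ rows of $\ba$, any $r$ rows of $\bb$, and any subsets $S_i\subset C_{j_i}$ with $|S_i|=|D_i|$.
\begin{itemize}
\item[(I)] The projection of $M_\gamma$ to these rows and to the columns $C_0\cup S_1\cup\cdots\cup S_k$ is $M_\epsilon^{(m)}$.
\item[(II)] $M_\epsilon^{(m)}$ is stable under permuting the columns within any $D_i$, under exchanging $\ba$ and $\bb$, and under scaling a column $c\in C_0$ of $\bb$ alone.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $P'\supset B_m$ be the parabolic subgroup with blocks $C_0,D_1,\ldots,D_k$. Let $(\ba_0,\bb_0)$ be the first $m$ columns of $g_\epsilon$. Then $M_\epsilon^{(m)}$ is the closure of the orbit $\mathcal O$ of $(\ba_0,\bb_0)$ under $GL_r\times GL_r\times P'$. Write $\C^m=\C^{C_0}\oplus\C^D$. The subspaces $\ker\ba_0$ and $\ker\bb_0$ lie in $\C^D$ and meet in zero.

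\begin{Claim}\label{claim:orbit}
A pair $(\ba,\bb)$ of $r\times m$ matrices lies in $\mathcal O$ if and only if both kernels meet $\C^{C_0}$ in zero, and the pair of their images in $\C^m/\C^{C_0}$ is a $P'$-translate of $(\ker\ba_0,\ker\bb_0)$.
\end{Claim}
\begin{proof}
The condition is clearly necessary. Conversely, after translating by $P'$, the two kernels are graphs of linear maps $\ker\ba_0\to\C^{C_0}$ and $\ker\bb_0\to\C^{C_0}$. The domains meet in zero, so the two maps extend to a single map $\C^D\to\C^{C_0}$. The corresponding unipotent element of $P'$ carries $(\ker\ba_0,\ker\bb_0)$ to $(\ker\ba,\ker\bb)$. Finally, an $r\times m$ matrix is determined by its kernel up to the action of $GL_r$.
\end{proof}

For (I), write $M_\gamma=\overline{Kg_\gamma P}$, where the parabolic $P\supset B$ has blocks $C_0,\ldots,C_N$ and singletons. Let $U$ be the span of the vectors $e_x,f_x$ for outer arcs $x$. Consider $g_\gamma\sigma$ for a general $\sigma\in P$. The top parts of its columns in $C_0$ are a basis of $U\cap\C^p$. Their bottom parts are a basis of $U\cap\C^q$.

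The columns of $g_\gamma$ at the ends of outer arcs vanish modulo $U$. So, modulo $U$, the columns $S_1,\ldots,S_k$ of $g_\gamma\sigma$ equal the columns $D_1,\ldots,D_k$ of $g_\gamma$ times an invertible block upper triangular matrix. Up to order within each $D_i$, the latter are the corresponding columns of $g_\epsilon$. Thus the top and bottom parts of the selected columns of $g_\gamma\sigma$ have rank $r$, and their kernels satisfy the condition of Claim~\ref{claim:orbit}.

Multiplying by a general element of $K$ and keeping the selected rows does not change these kernels. So a general point of $M_\gamma$ projects into $\mathcal O$. The projection of $M_\gamma$ is closed and is stable under $GL_r\times GL_r\times P'$. This proves (I).

The first symmetry in (II) comes from $P'$. The second holds because exchanging $e_x$ and $f_x$ replaces the column $f_x$ by $(e_x+f_x)-f_x$, which is an upper triangular column operation. The third follows from Claim~\ref{claim:orbit}.
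\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:strong}:}
Extend $\prec$ to a total order on Laurent monomials.

\emph{Step 1: choosing rows.} Suppose two disjoint sets of size $2t$ lie in a totally ordered set. Then they have subsets of size $t$, one lying entirely above the other. To see this, cut their union into an upper and a lower half. One of the sets has at least $t$ elements in the upper half, and the other then has at least $t$ in the lower half.

Each pair $c<d$ of columns among the first $n_0$ orders the rows $i$ by the ratios $z_{ic}/z_{id}$. Apply the halving argument to the rows of $\ba$ and of $\bb$, once for each pair. We are left with $n_0$ rows of $\ba$ and $n_0$ rows of $\bb$ for which the relation
\[c\lhd d\quad\Longleftrightarrow\quad b_{sc}/a_{ic}\succ b_{sd}/a_{id}\]
does not depend on the choice of the remaining rows $i$ and $s$. It is a total order on the first $n_0$ columns.

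\emph{Step 2: choosing columns.} Scan $C_1\cup\cdots\cup C_N$ in the order $\lhd$ until $N^2$ elements of some $C_j$ have been seen. Call the set of these elements $C_j'$. Discard the rest of $C_j$ and everything else scanned so far, and repeat. An unused interval loses fewer than $N^2$ elements in each round, and $|C_j|\geq N^3$. So we obtain sets $C'_j\subset C_j$ of size $N^2$ for all $j\geq1$. Of any two of them, one lies entirely before the other in $\lhd$.

Since $N=k^2$, the Erd\H{o}s--Szekeres theorem gives $j_1<\cdots<j_k$ such that $C'_{j_1},\ldots,C'_{j_k}$ is increasing or decreasing in $\lhd$. Form $\epsilon$ from these indices. Choose $S_i\subset C'_{j_i}$ of size $|D_i|$, and choose $r$ of the remaining rows in each of $\ba$ and $\bb$. By Lemma~\ref{lemma:projection}(I), the projection of $M_\gamma$ to the resulting submatrix is $X=M_\epsilon^{(m)}$.

\emph{Step 3: making the order separating.} We relabel variables using the first two symmetries of Lemma~\ref{lemma:projection}(II). Exchanging $\ba$ and $\bb$ reverses $\lhd$, so we may assume $S_1\lhd\cdots\lhd S_k$. After sorting each $S_i$ by $\lhd$, condition (\ref{eqn:sep}) holds for all columns $c<d$ outside $C_0$.

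Define a new term order as follows. First compare the total degrees in the variables of column $1$ of $\bb$, then those in column $2$ of $\bb$, and so on through $C_0$. Break ties by $\prec$. This order is separating. By the third symmetry, $I(X)$ is homogeneous for each of these degrees, so its initial ideal is unchanged. Now apply Proposition~\ref{prop:stanley} and (\ref{eqn:large}).\qed

\medskip\noindent
\emph{Proof of Theorem~\ref{thm:no}:}
Take $\mu=2$. By Theorem~\ref{thm:strong} and Lemma~\ref{lemma:easy}(II), $I(M_\gamma)$ has no squarefree initial ideal. An ideal with a squarefree initial ideal is radical, so no other ideal with zero set $M_\gamma$ has one either. By Lemma~\ref{lemma:zeroset} this applies to $I_\gamma$. Its defining minors have degree at most one in each row, so their leading terms are squarefree. Hence they are not a Gr\"obner basis for any term order.\qed

\section{The obstruction for quiver loci}

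\subsection{Triples of subspaces}
Let $\cT\subset\Gr(12,24)^3$ be the set of triples $(N_1,N_2,N_3)$ with $\dim(N_i\cap N_j)\geq2$ for all $i\neq j$.

\begin{Lemma}\label{lemma:triple}
$\cT$ is irreducible. The class of its fiber over any $N_2$ contains $\sigma_{321}\otimes\sigma_{321}$ with coefficient $2$.
\end{Lemma}
\begin{proof}
Each of the three conditions has codimension $4$, so every component of $\cT$ has codimension at most $12$. The triples with a common line have codimension at least $3\cdot12-23=13$. Hence the triples with $N_1\cap N_2\cap N_3=0$ are dense in $\cT$. For such a triple, any three $2$-planes chosen in the three pairwise intersections are independent. So these triples lie in the image of the irreducible variety that chooses three independent $2$-planes and then the $N_i$ containing them. That variety maps to $\cT$ and has dimension
\[3\cdot2\cdot22+3\cdot8\cdot12=3\cdot12^2-12.\]
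Thus $\cT$ is irreducible of codimension $12$.

Let $\cQ_i=\C^{24}/N_i$. Applying the Porteous formula to $\C^{24}\to\cQ_i\oplus\cQ_j$ gives $\prod_{i<j}s_{22}(\cQ_i\oplus\cQ_j)=e[\cT]$ for an integer $e\geq1$. With $N_2$ fixed, this product restricts to
\[\sum_{\lambda\subset(2,2)}(s_{22}\,s_\lambda)(\cQ_1)\ (s_{22}\,s_{22/\lambda})(\cQ_3).\]
Its part of bidegree $(6,6)$ is
\[(s_{42}+s_{321}+s_{222})^{\otimes2}+(s_{33}+s_{321}+s_{2211})^{\otimes2}.\]
The coefficient of $s_{42}\otimes s_{42}$ is $1$, so $e=1$. The coefficient of $s_{321}\otimes s_{321}$ is $2$.
\end{proof}

Let $X_{\cT}\subset(\Mat_{12\times24})^3$ be the closure of the set of triples $(\ba,\bb,\bc)$ of matrices of full rank whose kernels form a point of $\cT$.

\begin{Proposition}\label{prop:triple}
Suppose that
\begin{equation}\label{eqn:three}
a_{ri}/a_{rj}\ \prec\ b_{si}/b_{sj}\ \prec\ c_{ti}/c_{tj}\qquad\text{for all $r,s,t$ and all $i<j$.}
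\end{equation}
Then $\init_\prec[X_{\cT}]$ has a coefficient that is at least $2$.
\end{Proposition}
\begin{proof}
Let $W$ be the space of pairs $(\ba,\bb)$, and let $V$ be the space of matrices $\bc$. The order is separating for this decomposition. Write $X_{\cT}=\widehat Y$, and take $\prec'$ from Proposition~\ref{prop:sep}. Let $u$ be the partition $(3,2,1)$. By Theorem~\ref{thm:formula}, it suffices to find a coefficient at least $2$ in $\init_{\prec'}\Gamma_u(h)$ for general $h$.

The variety $Y$ is stable under the simultaneous action of $GL_{24}$ on $\ba$, $\bb$ and $\ker\bc$. So $Y\to\Gr(12,24)$ is a homogeneous fiber bundle. Its fibers are irreducible, because $Y$ is irreducible and parabolic subgroups are connected. It follows that $\Gamma_u(h)$ is defined for all $h$, that these cycles are translates of one another, and that each is a multiple of one variety. Taking $h$ to be the longest permutation gives a cycle $e[X']$ with $X'$ stable under right multiplication by lower triangular matrices.

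A general translate of $X'$ has ideal $\{F(\ba\sigma l,\bb\sigma l):F\in I(X')\}$, with $\sigma$ upper and $l$ lower triangular. We may drop $l$ by invariance. We may then drop $\sigma$ without changing the initial ideal, by Proposition~\ref{prop:sep}(II) and Lemma~\ref{lemma:easy}(I). Therefore
\[\init_{\prec'}\Gamma_u(h)=e\,\init_{\prec'}[X']\qquad\text{for general $h$.}\]

By Lemma~\ref{lemma:triple}, for general $\bb$ there are exactly two points of $\cT$ with $N_2=\ker\bb$ and with $N_1$, $N_3$ in given general translates of $\Omega^u$. Hence $e\neq0$, and $X'$ dominates the space of matrices $\bb$. Moreover $ee'=2$, where $e'$ is the coefficient of $\sigma_{321}$ in the class of the variety of kernels $\ker\ba$ over a general $\bb$ in $X'$.

Now reverse the order of the columns and exchange the roles of $\ba$ and $\bb$. Then $X'$ satisfies $(*)$. The order $\prec'$ is separating, by (\ref{eqn:three}) and Proposition~\ref{prop:sep}(I). Corollary~\ref{cor:fiber} gives a coefficient at least $e'$ in $\init_{\prec'}[X']$, as required.
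\end{proof}

\subsection{Proof of Theorem~\ref{thm:quiver}}
By Ramsey's theorem, choose $M$ so that every coloring of the pairs in $\{1,\ldots,M\}$ with six colors has a monochromatic set of size $24$. Put $R=12\cdot8^{\binom M2}$. Let $\mathcal X\subset(\Mat_{R\times M})^3$ be the closure of
\[\{(g_1\ba h,\ g_2\bb h,\ g_3\bc h):\ (\ba,\bb,\bc)\in X_{\cT},\ g_i\in\Mat_{R\times12},\ h\in\Mat_{24\times M}\}.\]
It is irreducible and stable under $GL_R^3\times GL_M$. This group has finitely many orbits by Gabriel's theorem. So $\mathcal X$ is a quiver locus for the $D_4$ quiver whose center is a source. Its projection to any $24$ columns and any $12$ rows of each of the three matrices is $X_{\cT}$.

Let $\prec$ be any term order. For each pair of columns $i<j$, apply the halving argument of Section~\ref{sec:clan} to each of the three pairs of matrices. This leaves $12$ rows in each matrix. For each $i<j$, the ratios of the entries in columns $i$ and $j$ now place the three groups of rows one above another, in one of six orders.

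Choose $24$ columns on which this order is constant. Since $X_{\cT}$ is symmetric in its three matrices, we may assume that (\ref{eqn:three}) holds. By Proposition~\ref{prop:triple} and Lemma~\ref{lemma:easy}(II), $\init_\prec I(\mathcal X)$ is not squarefree.

Transposing the matrices treats the case of a sink. For a larger quiver of type $D$ or $E$, put the zero space at all other vertices.

Finally, let $Q$ be bipartite of type $A$. The Zelevinsky map of \cite{KR-A} embeds its representation space as a coordinate subspace of an opposite Schubert cell, and it identifies each quiver locus with a Kazhdan--Lusztig variety. These have squarefree initial ideals by \cite{WooYong}; see also \cite{KKR}.\qed

\section{Squarefree degenerations after a change of coordinates}

\subsection{Multiplicity-free subvarieties}
We use the second setting of Section~\ref{sec:general}, with $m=n$ and $W$ a point. Thus $\widehat{X_w}$ is a matrix Schubert variety. By \cite[Theorem~B]{KM}, transposed to our conventions,
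\[J_w:=\init_{\ad}I(\widehat{X_w})=\bigcap_{\text{$D$ a pipe dream for $w$}}\langle z:z\in D\rangle.\]
A subvariety of a flag variety is {\bf multiplicity-free} if all its Schubert coefficients are $0$ or $1$. Brion \cite[Theorem~1]{Brion2} proved that such a subvariety degenerates flatly, inside the flag variety, to a reduced union of Schubert varieties.

\begin{Theorem}\label{thm:multfree}
Let $Y\subset GL_n/B$ be a subvariety with $[Y]=\sum_{w\in\cA}c_w[X_w]$, where all $c_w>0$.
\begin{itemize}
\item[(I)] For any term order and for general $g$, the cycle $\init_\prec[\widehat{gY}]$ has a coefficient that is at least $\max_w c_w$.
\item[(II)] If $Y$ is multiplicity-free, then $\init_{\ad}I(\widehat{gY})=\bigcap_{w\in\cA}J_w$ for general $g$.
\item[(III)] In that case, the Stanley--Reisner complex of this ideal is vertex decomposable.
\end{itemize}
\end{Theorem}

We need some preparation. Let $\cU\subset S_n$ be a nonempty upper set in Bruhat order. For a word $Q$, let $\Delta(Q,\cU)$ be the complex of sets $F$ of positions such that the Demazure product of $Q\setminus F$ lies in $\cU$. Put
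\[I_{\cU}=\bigcap_{w\in\cU}I(\widehat{X_w}),\qquad J_{\cU}=\bigcap_{w\in\cU}J_w.\]
A word contains a reduced word for $w$ exactly when its Demazure product is at least $w$. So $J_{\cU}$ is the Stanley--Reisner ideal of an iterated cone over $\Delta(Q_n,\cU)$. The next lemma is due to Knutson \cite{Knutson}; here is a short proof.

\begin{Lemma}\label{lemma:union}
$\init_{\ad}I_{\cU}=J_{\cU}$.
\end{Lemma}
\begin{proof}
The inclusion $\subset$ is clear, and equality holds if $\cU$ has a unique minimal element. Otherwise write $\cU=\cU_1\cup\cU_2$ with smaller upper sets $\cU_1,\cU_2$. We have $I_{\cU_1}+I_{\cU_2}\subset I_{\cU_1\cap\cU_2}$. The description by complexes gives $J_{\cU_1}+J_{\cU_2}=J_{\cU_1\cap\cU_2}$. By induction, in each degree,
\[\dim I_{\cU}\geq\dim J_{\cU_1}+\dim J_{\cU_2}-\dim(J_{\cU_1}+J_{\cU_2})=\dim J_{\cU}.\qedhere\]
\end{proof}

Let $\cU(Y)$ be the upper set generated by $\cA$. Put $\rho(t)=\mathrm{diag}(t^n,\ldots,t)$. For general $g$, the flat limit $Y_0=\lim_{t\to0}\rho(t)gY$ is a union of Schubert varieties as a set.

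To recall why, embed the Hilbert scheme equivariantly in a projective space, and consider the $GL_n$-module generated by a vector representing $Y$. A general translate of this vector has a nonzero component in the lowest $\rho$-weight space of that module. This component represents $Y_0$, and it is fixed by the lower unitriangular group.

It follows that $Y_0$ has cycle $\sum c_w[X_w]$ and support $\bigcup_{w\in\cA}X_w$. Using the same $g$ for two varieties shows that
\begin{equation}\label{eqn:monotone}
Y\subset Y'\quad\Longrightarrow\quad\cU(Y)\subset\cU(Y').
\end{equation}

\begin{Lemma}\label{lemma:hilbert}
If $Y$ is multiplicity-free, then $I(\widehat Y)$ and $I_{\cU(Y)}$ have the same Hilbert function.
\end{Lemma}
\begin{proof}
Let $M=\widehat{gY}$ for general $g$, and let $M_0$ be the flat limit of $\rho(t)M$. It suffices to show that $M_0$ is the reduced union of the $\widehat{X_w}$ with $w\in\cA$.

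For any subvariety $Y'\subset GL_n/B$, a matrix lies in $\widehat{Y'}$ exactly when there is a flag $F_\bullet\in Y'$ such that column $j$ lies in $F_j$ for all $j$. Indeed, such pairs form a vector bundle over $Y'$ that maps properly to the matrix space. Since the flag variety is complete, $M_0$ is therefore supported in $\bigcup_{w\in\cA}\widehat{X_w}$. Also $M_0\cap GL_n$ is the preimage of $Y_0$. So $M_0$ has cycle $\sum_{w\in\cA}[\widehat{X_w}]$.

Let $\nu:GL_{2n}\to\Mat_{n\times n}$ take the northwest corner. It is smooth and surjective, with irreducible fibers. For a right $B$-stable closed subscheme $S$ of $\Mat_{n\times n}$, put $S^+=\nu^{-1}(S)/B_{2n}$. The varieties $(\widehat{X_w})^+$ are distinct Schubert varieties, and $M^+$ degenerates flatly to $M_0^+$. So $M^+$ is multiplicity-free.

By Brion's theorem, $M^+$ has the Hilbert polynomial of the reduced union of the $(\widehat{X_w})^+$ with $w\in\cA$. Hence $M_0^+$ has the same Hilbert polynomial as its reduced subscheme. So $M_0^+$ is reduced, and therefore so is $M_0$.
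\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:multfree}:}
Theorem~\ref{thm:formula} reads
\[\init_\prec[\widehat{gY}]=\sum_wc_w\,\init_\prec[g\widehat{X_w}],\]
which gives (I).

For (II), write a general $g$ as $\sigma l$, with $\sigma$ upper and $l$ lower triangular. Then $l$ preserves $\widehat{X_w}$. Left multiplication by $\sigma$ preserves initial ideals under $\ad$, by Lemma~\ref{lemma:easy}(I). So the displayed formula shows that $\init_{\ad}I(\widehat{gY})$ has radical $J_{\cU(Y)}$. These two ideals have the same Hilbert function by Lemmas~\ref{lemma:union} and~\ref{lemma:hilbert}. Hence they are equal.

For (III), we adapt the argument of \cite{KM-subword}. We show by induction on the length of $Q$ that $\Delta(Q,\cU(Y))$ is void or vertex decomposable, for every multiplicity-free $Y$. It is pure, since its facets are the complements of the reduced words in $Q$ for elements of $\cA$. The case of the empty word is trivial.

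Write $Q=Q's$. The link of the last position is $\Delta(Q',\cU(Y))$. Its deletion is $\Delta(Q',\cU')$, where $\cU'$ is generated by the elements $\min(w,ws)$ for $w\in\cA$. Let $\pi_s:GL_n/B\to GL_n/P_s$ be the $\mathbb P^1$-bundle for $s$, and put $Y'=\pi_s^{-1}\pi_s(Y)$. We have
\[\pi_s^*\pi_{s*}[Y]=\sum_{w\in\cA,\ ws<w}[X_{ws}].\]

If $Y'=Y$, then this class is zero, so $\cU'=\cU(Y)$. Otherwise the class is a positive multiple of $[Y']$. It then equals $[Y']$, and $Y'$ is multiplicity-free. The remaining generators of $\cU'$ are the $w\in\cA$ with $ws>w$, and these lie in $\cU(Y')$ by (\ref{eqn:monotone}). In both cases $\cU'=\cU(Y')$.

So the induction hypothesis applies to the link and to the deletion. If the link is void, the complex equals the deletion. Otherwise the last position gives a vertex decomposition.\qed

\medskip\noindent
\emph{Proof of Theorem~\ref{thm:yes}:}
Let $\kappa$ be the identity matrix with additional entries $1$ in the positions $(n+1-i,i)$ for $i\leq\min(p,q)$. The substitution in the theorem is $Z\mapsto\kappa Z$, so it produces the ideal of $\kappa^{-1}M_\gamma$.

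The matrix $\kappa$ represents the clan with arcs $(i,n+1-i)$ for $i\leq\min(p,q)$, which indexes the open orbit. Thus $K\kappa B$ is dense in $GL_n$. A general translate of $M_\gamma$ therefore has the form $\sigma\kappa^{-1}M_\gamma$ with $\sigma\in B$. By Lemma~\ref{lemma:easy}(I), it has the same initial ideal under $\ad$ as $\kappa^{-1}M_\gamma$. Now apply Theorem~\ref{thm:multfree} to $Y_\gamma$.\qed

\begin{Example}
Let $\gamma$ be the $(2,2)$-clan with the crossing arcs $(1,3)$ and $(2,4)$. Then $M_\gamma$ is the hypersurface $\det P_{13}=0$. After the substitution, the leading monomial of this determinant is $z_{11}z_{31}z_{22}z_{13}$. Giving $z_{ij}$ the weight $x_j$, the four components of the limit contribute $2x_1+x_2+x_3$. This is the polynomial $\Upsilon_\gamma(X)$ from the appendix of \cite{WY}.\qed
\end{Example}

\subsection{Questions}
Theorem~\ref{thm:yes} concerns the radical of $I_\gamma$. Our arguments do not decide whether $I_\gamma$ itself is radical. Also, the clans of Section~\ref{sec:clan} are very large, and we have not tried to optimize them.

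\begin{Question}
What is the least $n$ for which some $M_\gamma$ has no squarefree initial ideal? Do almost all $(p,p)$-clans have this property as $p\to\infty$?
\end{Question}

Lemma~\ref{lemma:easy}(II) is not available at a vertex of a quiver that has both incoming and outgoing arrows.

\begin{Question}
Does every orientation of $D_4$ have a quiver locus with no squarefree initial ideal?
\end{Question}

\end{document}
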